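\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\boxtimes$}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\sfk}{\mathsf k}
\newcommand{\sfs}{\mathsf s}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
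\newcommand{\Gev}{G^{\mathrm{ev}}}
\newcommand{\GV}{G^{\mathrm V}}
\newcommand{\Gout}{G^{\mathrm{out}}}

\begin{document}

\title[Zero reflection on a band]{Surface waves over an array of thin tunnels:\\[2pt]
zero reflection on a whole band and perfect invisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{0.9\textwidth}
\noindent\textbf{Abstract.} We study linear water waves in a planar channel with thin tunnels dug under its bottom. Chesnel, Nazarov and Taskinen showed that such tunnels can be tuned so that one prescribed wave is not reflected, although its phase is shifted. We prove that a single array of arbitrarily thin tunnels, with widths decaying rapidly at infinity, can have exactly zero reflection on any compact band of frequencies, on any compact range of angles of incidence, or on finitely many such sets at once. The same array can be made perfectly invisible for finitely many prescribed waves. At a fixed transversal wave number the result is optimal among dug topographies: the band can reach neither the cut-off nor infinity, the possible rates of decay are those of a non-quasianalytic weight, and perfect invisibility never holds on a set of positive measure.
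\end{minipage}
\end{center}

\section{Introduction.}

\subsection{Non-reflecting and invisible topographies.}
A time-harmonic surface wave which travels over an uneven part of a flat sea bottom splits into a reflected and a transmitted wave. Their amplitudes $R$ and $T$ obey $|R|^2+|T|^2=1$ and depend on the frequency and on the angle of incidence. In the terminology of \cite{BN,CNT}, the topography is \emph{non-reflecting} for a given wave if $R=0$, and \emph{perfectly invisible} if in addition $T=1$.

Bonnet-Ben Dhia and Nazarov \cite{BN} constructed gently sloping walls of an acoustic waveguide which are non-reflecting at several prescribed frequencies. Their \emph{fine-tuning} method cancels the leading term of an asymptotic expansion of $R$, and then removes the remainder by a fixed point argument. For water waves, Bonnet-Ben Dhia, Nazarov and Taskinen \cite{BNT} obtained in this way perfect invisibility for one prescribed wave, provided that the angle of incidence is not $\pi/4$. Our starting point is the theorem of Chesnel, Nazarov and Taskinen \cite[Thm.\,3.1]{CNT}, who replaced the gentle slopes by a fixed number of thin tunnels. They reach $R=0$ for one prescribed wave at any angle, but a phase shift remains. Other constructions for acoustic waveguides can be found in \cite{BCN,BBC,CHN} and in the recent lecture notes \cite{Ch}. All these designs concern one or finitely many frequencies.

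Absence of reflection for a continuum of waves is known in special situations. In infinitely deep water, a submerged circular cylinder reflects no wave of normal incidence \cite{Dean,Ursell}. For one-dimensional models, non-reflecting profiles come from inverse scattering \cite{KM,DT} or from explicit integration, see \cite{Chu} for shallow water. One can also arrange scatterers so that the Fourier transform of their density vanishes on a band. Such ``stealthy'' media \cite{LPC,RG}, recently tested with water waves \cite{CCFF}, suppress the low orders of multiple scattering. We do not know of an earlier bottom topography which is exactly non-reflecting on a band for the full water-wave problem.

\subsection{From one wave to a band of waves.}
Let $\Sigma$ be a finite union of compact sets of waves, each of which is a band of frequencies at a fixed angle or at a fixed transversal wave number, or a range of angles at a fixed frequency. More general analytic curves are allowed, see Definition \ref{defAdm}. We construct an array of arbitrarily thin semicircular tunnels such that
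\[
R=0\ \mbox{ on all of }\Sigma,\qquad\qquad T=1\ \mbox{ on a prescribed finite subset of }\Sigma .
\]
No angle is exceptional and no non-degeneracy assumption is made. If $\Sigma$ is finite, finitely many tunnels suffice. In general the array is infinite, and the widths of the tunnels near the abscissa $y$ are $O(e^{-\rho(|y|)})$, where $\rho$ is any concave non-decreasing function with
\begin{equation}\label{logint}
\int_1^{\infty}\frac{\rho(t)}{t^2}\,dt<\infty .
\end{equation}
At a fixed transversal wave number we also prove the converse statements, for cavities of arbitrary shape which need not be thin. A band without reflection must be bounded and must stay away from the cut-off, condition \eqref{logint} is necessary, and $T=1$ can hold only on a set of measure zero. For instance, the decay $e^{-|y|/\ln^2|y|}$ is attainable and the decay $e^{-|y|/\ln|y|}$ is not.

The use of tunnels and the two-step scheme of the construction are taken from \cite{BN,CNT}. Three new difficulties arise. There is a continuum of equations to solve, and we treat them in a Banach algebra of functions on $\Sigma$. The unknowns are widths, so they must remain non-negative. Finally, a thin tunnel shifts the phase in one direction only, so that a full turn must be accumulated and the array is no longer a small perturbation of the flat bottom. We handle the last point by averaging.

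Several tools are classical. The reduction to a discrete system is a version of the Foldy--Lax method \cite{Martin}, and its Volterra form imitates the Jost solutions of one-dimensional scattering \cite{DT}. The necessity of \eqref{logint} rests on a theorem of Beurling \cite{Koosis}. At high frequencies we probe an extreme point with a real exponential, as in Ikehata's enclosure method \cite{Ikehata}.

\subsection{Outline of the paper.}
The problem is formulated in Section \ref{secSetting}. In Section \ref{secMain} we state the asymptotic formulas, carry out the fine-tuning and arrive at the main results, Theorem \ref{thMain} (construction) and Theorem \ref{thObs} (obstructions). Section \ref{secReduction} reduces the scattering problem to a discrete system. The two propositions used in the fine-tuning are proved in Section \ref{secJustif}, and the obstructions in Section \ref{secObs}.

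\section{Setting of the problem.}\label{secSetting}

\subsection{Notation.}
The flat channel is $\Pi=\{x=(y,z)\in\bbR\times(-d;0)\}$. Its free surface is $\Gamma_0=\bbR\times\{0\}$, and its bottom $\Gamma_d=\bbR\times\{-d\}$ is identified with $\bbR$. Take $h>2\ell>0$ and put $I=(-\ell;\ell)$, $X=H^1(I)$.

A \emph{cavity} is a finite, possibly empty, union $\varpi\subset I\times(-\infty;-d)$ of bounded Lipschitz domains with disjoint closures. We assume that the closure of each of these domains meets $\Gamma_d$ in a non-empty finite union of non-degenerate segments contained in $I$. The union $\Xi$ of the corresponding open segments is the \emph{mouth} of $\varpi$. The \emph{size} of the cavity is
\[
\sfs(\varpi)=\sup_{\|f\|_X=1}\ \min\big\{\|F\|^2_{H^1(\varpi)}:\ F=f\mbox{ on }\Xi\big\}.
\]
For our tunnels it is bounded by a constant times the width, see Lemma \ref{lemThin}.

A \emph{topography} consists of points $y_j$, $j\in\bbZ$, with $y_{j+1}-y_j\ge h$, and of cavities $\varpi_j$, \emph{not all empty}, whose sizes $\sfs_j$ satisfy
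\begin{equation}\label{moment}
\sum_j(1+y_j^2)\,\sfs_j<\infty .
\end{equation}
The numbers $h$ and $\ell$ may depend on the topography. In particular a finite family of tunnels and wells as in \cite{CNT} is a topography with a single non-empty cavity. The water domain $\Omega$ is the union of $\Pi$ and of the sets $\varpi_j\cup\Xi_j$ translated by $(y_j,0)$. For a transversal wave number $\sfk\ge0$ and a spectral parameter $\lambda$, proportional to the squared frequency, the velocity potential satisfies
\begin{equation}\label{WW}
-\Delta u+\sfk^2u=0\ \mbox{ in }\Omega,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Omega\setminus\Gamma_0,\qquad \partial_\nu u=\lambda u\ \mbox{ on }\Gamma_0 .
\end{equation}
Put $\Pi_L=(L;L+1)\times(-d;0)$. By a \emph{solution} we always mean a weak solution of \eqref{WW} which is of class $H^1$ on bounded parts of $\Omega$ and satisfies $\sup_L\|u\|_{H^1(\Pi_L)}<\infty$.

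\subsection{Surface waves and scattering coefficients.}
We label the waves by $(\mu,\kappa)\in\mathcal P=(0;\infty)\times[0;\infty)$, where
\[
\kappa=\sfk^2,\qquad a=\sqrt{\mu^2+\kappa},\qquad \lambda=a\tanh(ad).
\]
For fixed $\sfk$, the map $\mu\mapsto\lambda$ is a diffeomorphism of $(0;\infty)$ onto $(\lambda_\dagger;\infty)$, where $\lambda_\dagger=\sfk\tanh(\sfk d)$ is the cut-off. The angle of incidence $\theta$ is given by $\tan\theta=\sfk/\mu$. We set
\[
w^\pm(y,z)=e^{\pm i\mu y}\cosh(a(z+d)),\qquad N=\int_{-d}^0\cosh^2(a(z+d))\,dz .
\]
The following fact, standard for finitely many cavities, is proved in \S\ref{ssSystem}.

\begin{proposition}\label{propScat}
For every solution $u$ there are amplitudes $A_\pm,B_\pm\in\bbC$ such that $\|u-A_\pm w^+-B_\pm w^-\|_{H^1(\Pi_L)}\to0$ as $L\to\pm\infty$. They satisfy
\begin{equation}\label{flux}
|A_-|^2-|B_-|^2=|A_+|^2-|B_+|^2 .
\end{equation}
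There exists a solution with $A_-=1$ and $B_+=0$.
\end{proposition}

For this last solution we put $R=B_-$ and $T=A_+$. By \eqref{flux} these numbers are uniquely defined and $|R|^2+|T|^2=1$. If $R=0$, complex conjugation shows that the wave coming from the right is not reflected either. A \emph{trapped mode} is a non-zero solution whose four amplitudes vanish.

\begin{definition}\label{defAdm}
A compact set $\Sigma\subset\mathcal P$ is \emph{admissible} if, near each of its points $(\mu_0,\kappa_0)$, it is contained in the zero set of a real-analytic function $P$ such that $P(\mu_0,\cdot)$ does not vanish identically near $\kappa_0$.
\end{definition}

Finite unions of admissible sets are admissible. Compact subsets of the curves $\kappa=\mathrm{const}$ (fixed $\sfk$), $\kappa=\mu^2\tan^2\theta$ (fixed angle) and $\kappa+\mu^2=\mathrm{const}$ (fixed frequency) are admissible.

\section{Topographies which do not reflect on a band.}\label{secMain}

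We fix an admissible set $\Sigma$, a finite subset $\Sigma_0\subset\Sigma$, phases $\vartheta:\Sigma_0\to\bbR$, and a concave non-decreasing function $\rho:[0;\infty)\to[0;\infty)$ satisfying \eqref{logint}. The proofs of Propositions \ref{propSynth} and \ref{propAsym} are postponed to Section \ref{secJustif}.

\subsection{The array of tunnels.}\label{ssArray}
Choose $h>0$ such that $2\mu h<\pi$ on $\Sigma$, and put
\[
\ell=h/4,\qquad y_j=jh,\qquad \zeta=e^{2i\mu h}.
\]
Let $r_1,\dots,r_M$ be distinct radii taken from $\mathscr R=\{2^{-p}\ell:p\ge1\}$. For $\eps=(\eps^1,\dots,\eps^M)\in[0;\eps_*]^M$ consider the cavity made of concentric tunnels
\begin{equation}\label{tunnels}
\varpi^\eps=\bigcup_{m=1}^M\big\{x:\ z<-d,\ \ r_m<|x-(0,-d)|<r_m+\eps^m\big\}.
\end{equation}
Here $\eps_*=\frac12\min r_m$, and a tunnel of width zero is absent. Our topographies are given by $\varpi_j=\varpi^{\eps_j}$, and the unknowns are the vectors $\eps_j$.

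To first order in its width, a tunnel of radius $r$ acts on the transmitted and on the reflected wave through the functions
\begin{equation}\label{betagamma}
\beta_r=\frac{\sfk}{N\mu}\,\frac{\cosh(\pi\sfk r)-\cos(2\mu r)}{\sinh(\pi\sfk r)},\qquad
\gamma_r=\frac{\sfk}{N\mu}\,\frac{\cosh(\pi\sfk r)\cos(2\mu r)-1}{\sinh(\pi\sfk r)} .
\end{equation}
These are the correction terms of \cite[\S3.1]{CNT} evaluated for a semicircle, up to the factor $-i$. They are even in $\sfk$, hence analytic in $(\mu,\kappa)$ also at $\kappa=0$. We write $\beta=(\beta_{r_m})_{m=1}^M$ and $\gamma=(\gamma_{r_m})_{m=1}^M$.

Let $\cO$ be a bounded open neighbourhood of $\Sigma$ in $\bbC^2$ on which $\operatorname{Re}\kappa>-\ell^{-2}$ and on which $1/\mu$, $1/N$ and $1/(1-\zeta)$ are bounded. Further smallness conditions on $\cO$ are listed at the beginning of \S\ref{ssProofAsym}. They involve only $\Sigma$, $h$ and $d$, so $\cO$ is fixed before the radii. All $\beta_r,\gamma_r$ with $r\in\mathscr R$ belong to the algebra $H^\infty(\cO)$ of bounded holomorphic functions.

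We also need a weight. Adding $\sqrt t$ to $\rho$, we may assume $\rho(t)\ge\sqrt t$. By \eqref{logint}, $\rho(t)=o(t)$, and there are $\eta_p\in(0;2^{-p})$ with $\int_1^\infty\min(\rho(t),\eta_pt)\,t^{-2}dt\le2^{-p}$. Put
\[
\omega(t)=\exp\sum_{p\ge1}\min\big(\rho(|t|),\eta_p|t|\big).
\]
On $[0;\infty)$ the function $\ln\omega$ is concave and non-decreasing, vanishes at $0$ and satisfies \eqref{logint}. In particular $\omega(t+t')\le\omega(t)\omega(t')$. Moreover $\ln\omega(t)/\rho(t)\to\infty$ as $t\to\infty$. By concavity of $\rho$ this gives, for each $n\ge1$,
\begin{equation}\label{weight}
e^{\rho(|y_j|)}\le C_n\,\omega(j/n),\qquad j\in\bbZ .
\end{equation}

\begin{proposition}\label{propSynth}
The radii can be chosen so that the following holds.

{\rm (a)} The map $\tau\mapsto(\tau\cdot\beta)|_{\Sigma_0}$ is onto from $\bbR^M$ to $\bbR^{\Sigma_0}$.

{\rm (b)} For every $\varphi\in H^\infty(\cO)$ there are $c_j\in[0;\infty)^M$, $j\in\bbZ$, such that
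\[
\varphi=\sum_j\zeta^j\,c_j\cdot\gamma\ \mbox{ on }\Sigma,\qquad\qquad\sum_j(1+|j|)\,\omega(j)\,|c_j|\le C\|\varphi\|_\infty .
\]
\end{proposition}

We fix such radii. By (a), the image of $(0;\infty)^M$ is an open cone in $\bbR^{\Sigma_0}$, so it contains balls of any radius. Hence there is $\tau^*\in(0;\infty)^M$ with
\begin{equation}\label{taustar}
e^{-i\tau^*\cdot\beta}=e^{i\vartheta}\quad\mbox{on }\Sigma_0 .
\end{equation}
Let $\mathbb B\subset(0;\infty)^M$ be a closed ball centred at $\tau^*$.

\subsection{Asymptotics of the amplitudes.}
Let $n$ be a large integer. We take $n$ identical cavities and add a small non-negative correction:
\begin{equation}\label{ansatz}
\eps_j=\frac{\tau}{n}\,\one_{0\le j<n}+c_j .
\end{equation}
The parameters range over
\[
\cK_n=\Big\{(\tau,c):\ \tau\in\mathbb B,\ \ c_j\in[0;\infty)^M,\ \ |c|_n:=\sum_j\omega(j/n)|c_j|\le n^{-1/3}\Big\}.
\]
This set is convex. It is compact in $\bbR^M\times\ell^1(\bbZ;\bbR^M)$ because $\omega(t)\to\infty$ as $|t|\to\infty$. By \eqref{weight} and Lemma \ref{lemThin}, condition \eqref{moment} holds on $\cK_n$.

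Errors are measured in the space $\cA_n$ of functions $f:\Sigma\to\bbC$ for which
\[
\|f\|_n=\inf\Big\{\sum_{l\in\bbZ}\omega(l/n)\|\varphi_l\|_\infty:\ \ \varphi_l\in H^\infty(\cO),\ \ f=\sum_l\varphi_l\zeta^l\mbox{ on }\Sigma\Big\}
\]
is finite. It is a Banach algebra, being the quotient of a weighted convolution algebra by a closed ideal. We have $\sup_\Sigma|f|\le\|f\|_n$ and $\|\varphi\zeta^l\|_n\le\omega(l/n)\|\varphi\|_\infty$. Put
\begin{equation}\label{defL}
\alpha_j=\exp(-it_j\,\tau\cdot\beta),\quad t_j=\min(1,\max(0,j/n)),\qquad
\mathscr L_\tau c=i\sum_j\alpha_j^2\,\zeta^j\,c_j\cdot\gamma .
\end{equation}
Below, constants are independent of $n$ and of $(\tau,c)$. Clearly $\|\alpha_j^{\pm1}\|_\infty\le C$, $\|\alpha_j^2-\alpha_l^2\|_\infty\le C|j-l|/n$ and $\|\mathscr L_\tau c\|_n\le C|c|_n$.

\begin{proposition}\label{propAsym}
Let $n$ be large and $(\tau,c)\in\cK_n$. At each point of $\Sigma$ there is no trapped mode, and there is exactly one solution with $(A_-,B_-)=(1,0)$. Its amplitudes $A_+,B_+$ depend continuously on $(\tau,c)\in\cK_n$. As functions on $\Sigma$ they satisfy
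\begin{equation}\label{mainest}
\|e^{i\tau\cdot\beta}A_+-1\|_n\le Cn^{-1/3},\qquad\qquad\|e^{-i\tau\cdot\beta}B_+-\mathscr L_\tau c\|_n\le Cn^{-1/2}.
\end{equation}
\end{proposition}

\subsection{The fine-tuning procedure.}
We first invert $\mathscr L_\tau$ within the cone of non-negative sequences.

\begin{lemma}\label{lemOnto}
For large $n$, every $\tau\in\mathbb B$ and every $f\in\cA_n$, there is a sequence $c\ge0$ with $\mathscr L_\tau c=f$ and $|c|_n\le C\|f\|_n$. If $\Sigma$ is finite, $c$ can be taken with support in a finite set $\{|j|\le j_0\}$ independent of $n$, $\tau$ and $f$.
\end{lemma}

\begin{proof}
Write $f=\sum\varphi_l\zeta^l$ with $\sum\omega(l/n)\|\varphi_l\|_\infty\le2\|f\|_n$. Let $c^{(l)}\ge0$ be the sequence which Proposition \ref{propSynth}(b) associates with $-i\alpha_l^{-2}\varphi_l$, and put $c_j=\sum_lc^{(l)}_{j-l}$. Since $\omega(j/n)\le\omega(l/n)\,\omega(j-l)$, we have $|c|_n\le C\|f\|_n$ and
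\[
\|\mathscr L_\tau c-f\|_n=\Big\|\sum_{j,l}(\alpha_j^2-\alpha_l^2)\,\zeta^j\,c^{(l)}_{j-l}\cdot\gamma\Big\|_n\le\frac Cn\,\|f\|_n .
\]
For $n\ge2C$ we repeat the construction with $f-\mathscr L_\tau c$ in place of $f$, and so on. The sum of the non-negative sequences thus obtained is the required one.

Let $\Sigma$ be finite. By Proposition \ref{propSynth}(b) applied to polynomials, the convex cone generated by the vectors $i\zeta^j\gamma_{r_m}|_\Sigma$ is dense in the finite-dimensional space $\bbC^\Sigma$. So it is the whole space. Represent in it the vectors of a real basis and their opposites. This yields $j_0$ such that every $f$ equals $i\sum_{|j|\le j_0}\zeta^jc_j\cdot\gamma$ with $c\ge0$ and $\sum|c_j|\le C\max_\Sigma|f|$. Since $\alpha_j=1+O(1/n)$ for $|j|\le j_0$, the same iteration applies in the maximum norm.
\end{proof}

We use the Kakutani--Fan theorem \cite{Fan}: a set-valued map of a non-empty compact convex subset of a Banach space into itself has a fixed point if its graph is closed and its values are non-empty and convex. For $(\tau,c)\in\cK_n$ let $A_+,B_+$ be as in Proposition \ref{propAsym}. Define $\Psi(\tau,c)$ as the set of all $(\tau',c')\in\cK_n$ such that
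\begin{equation}\label{fixed}
\begin{array}{|ll}
\ \mathscr L_\tau c'=\mathscr L_\tau c-e^{-i\tau\cdot\beta}B_+&\mbox{ on }\Sigma,\\[4pt]
\ (\tau'-\tau^*)\cdot\beta=\arg\big(e^{i\tau\cdot\beta}A_+\big)&\mbox{ on }\Sigma_0,
\end{array}
\end{equation}
where $\arg$ is the principal value. This set is convex. The graph of $\Psi$ is closed, since at each point of $\Sigma$ all terms in \eqref{fixed} are continuous in $(\tau,c,\tau',c')$. By \eqref{mainest} and Lemma \ref{lemOnto}, the first equation has a solution $c'\ge0$ with $|c'|_n\le Cn^{-1/2}$. By \eqref{mainest} and Proposition \ref{propSynth}(a), the second has a solution with $|\tau'-\tau^*|\le Cn^{-1/3}$. Thus $\Psi(\tau,c)$ is non-empty for large $n$, and $\Psi$ has a fixed point. If $\Sigma$ is finite, we run the same argument on the subset of $\cK_n$ where $c_j=0$ for $|j|>j_0$.

At a fixed point, $B_+=0$ on $\Sigma$. The solution of Proposition \ref{propAsym} is then the scattering solution, so $R=0$, $T=A_+$ and $|T|=1$. The second line of \eqref{fixed} and \eqref{taustar} give $T=e^{i\vartheta}$ on $\Sigma_0$. All widths are $O(n^{-1/3})$, and their decay follows from \eqref{weight}. We have obtained our main result.

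\begin{theorem}\label{thMain}
Let $\Sigma\subset\mathcal P$ be admissible, let $\Sigma_0\subset\Sigma$ be finite and let $\vartheta:\Sigma_0\to\bbR$. Let $\rho\ge0$ be concave, non-decreasing and satisfy \eqref{logint}. There are a spacing $h$ and radii $r_1,\dots,r_M$ with the following property. For every $\eps_0>0$ there is a topography made of the tunnels \eqref{tunnels}, centred at $y_j=jh$, with widths $\eps_j\in[0;\eps_0]^M$ not all zero, such that
\[
\sum_j|\eps_j|\,e^{\rho(|y_j|)}<\infty,\qquad\quad R=0\ \mbox{ on }\Sigma,\qquad\quad T=e^{i\vartheta}\ \mbox{ on }\Sigma_0 .
\]
There are no trapped modes at the points of $\Sigma$. If $\Sigma$ is finite, the topography can be taken with finitely many tunnels.
\end{theorem}

\begin{remark}
For $\Sigma=\Sigma_0$ and $\vartheta=0$ we get finitely many thin tunnels which are perfectly invisible for any prescribed finite set of waves, including waves at the angle $\pi/4$ left out in \cite{BNT}. This agrees with the phase shift found in \cite{CNT}. There the number of tunnels stays fixed as their width tends to zero, whereas here it grows and the individual shifts add up to a multiple of $2\pi$.
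\end{remark}

\subsection{Optimality.}
The next theorem is proved in Section \ref{secObs}. The cavities in it have arbitrary shapes and need not be small.

\begin{theorem}\label{thObs}
Fix $\sfk\ge0$ and any topography, and regard $R$, $T$ as functions of $\mu>0$.

{\rm (i)} $R(\mu)\ne0$ for all sufficiently small $\mu$.

{\rm (ii)} $R$ does not vanish identically on any half-line $(\mu_0;\infty)$.

{\rm (iii)} The set $\{T=1\}$ has measure zero.

{\rm (iv)} Let $\rho\ge0$ be non-decreasing and violate \eqref{logint}. If $\sum\sfs_je^{\rho(|y_j|)}$ converges over $j<0$ or over $j>0$, then the set $\{R=0\}$ has measure zero.
\end{theorem}

In particular, an array without reflection on a band must be infinite in both directions. Theorems \ref{thMain} and \ref{thObs} together give a characterization.

\begin{corollary}
Let $\sfk\ge0$, let $J\subset(\lambda_\dagger;\infty)$ be an interval of positive length, and let $\rho\ge0$ be concave and non-decreasing. A topography with $\sum\sfs_je^{\rho(|y_j|)}<\infty$ and $R=0$ for all $\lambda\in J$ exists if and only if
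\[
\inf J>\lambda_\dagger,\qquad\sup J<\infty\qquad\mbox{and}\qquad\int_1^\infty\frac{\rho(t)}{t^2}\,dt<\infty .
\]
\end{corollary}

\section{Reduction to a discrete system.}\label{secReduction}

In this section the topography is arbitrary. The pairing $\langle\cdot,\cdot\rangle$ is bilinear. We write $e_\xi(y)=e^{i\xi y}$, $\hat f(\xi)=\langle f,e_{-\xi}\rangle$, $\langle\xi\rangle=(1+\xi^2)^{1/2}$ and $\|f\|_{H^s}^2=\frac1{2\pi}\int\langle\xi\rangle^{2s}|\hat f|^2d\xi$. The Fourier multiplier with symbol $\langle\xi\rangle$ is denoted by $\langle D\rangle$, and $G^0$ is the convolution kernel of its inverse. The dual $X'$ consists of the elements of $H^{-1}(\bbR)$ supported in $\overline I$.

\subsection{The response of one cavity.}
For a cavity $\varpi$ put
\[
\fb(U,W)=\int_\varpi(\nabla U\cdot\nabla W+\kappa\,UW)\,dx,\qquad
\cV=\{(w,W)\in H^{1/2}(\bbR)\times H^1(\varpi):\ W=w\mbox{ on }\Xi\}.
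\]
Given $f\in H^{1/2}(I)$, we look for $(v,U)\in H^{1/2}(\bbR)\times H^1(\varpi)$ such that
\begin{equation}\label{cell}
U=f+v\ \mbox{ on }\Xi,\qquad\qquad\langle\langle D\rangle v,w\rangle+\fb(U,W)=0\quad\forall(w,W)\in\cV .
\end{equation}
For $\kappa\ge0$ the associated sesquilinear form is coercive on $\cV$, because every component of $\varpi$ touches $\Xi$. So \eqref{cell} is uniquely solvable, and we define $\cT f=-\langle D\rangle v\in H^{-1/2}(\bbR)$.

\begin{lemma}\label{lemCell}
Let $\kappa\ge0$. The distribution $\cT f$ is supported in $\overline\Xi$ and depends only on $f|_\Xi$. The operator $\cT$ is real and symmetric, and
\begin{gather}
\langle\cT f,\bar f\rangle=\min\big\{\|v\|^2_{H^{1/2}}+\fb(U,\overline U):\ U=f+v\mbox{ on }\Xi\big\},\label{minimum}\\
\|\cT f\|^2_{H^{-1/2}}\le\langle\cT f,\bar f\rangle\le C(\kappa,\ell)\min\big(\sfs(\varpi)\|f\|_X^2,\ \|f\|^2_{H^{1/2}(I)}\big).\label{upper}
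\end{gather}
If $\varpi\ne\emptyset$, then $\cT1=0$ if and only if $\kappa=0$, and for each interval $J\subset\Xi$,
\begin{equation}\label{lower}
\iint_{J\times J}\frac{|f(y)-f(y')|^2}{|y-y'|^2}\,dy\,dy'\le C(\varpi)\,\langle\cT f,\bar f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Taking $W=0$ in \eqref{cell} gives the support property. Let $(\tilde v,\tilde U)$ correspond to $\tilde f$, which we extend to $\bbR$. The test pair $(\tilde f+\tilde v,\tilde U)$ gives $\langle\cT f,\tilde f\rangle=\langle\langle D\rangle v,\tilde v\rangle+\fb(U,\tilde U)$. This proves the symmetry. It also proves \eqref{minimum}, whose Euler equation is \eqref{cell}, and the first inequality in \eqref{upper}. The second follows by using competitors with $v=0$ or with $U=0$. The claim about $\cT1$ is read off from \eqref{minimum}. For \eqref{lower}, write $f=U-v$ on $J$ and apply the trace and Poincar\'e inequalities.
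\end{proof}

In particular $\cT:X\to X'$ is compact and has norm at most $C\sfs(\varpi)$.

\subsection{Green kernels of the flat channel.}
Consider $-\partial_z^2$ on $(-d;0)$ with the conditions $\phi'(-d)=0$ and $\phi'(0)=\lambda\phi(0)$. Its first eigenvalue is $-a^2$, with eigenfunction $\cosh(a(z+d))$. The others are $b_l^2$, $l\ge1$, with $b_l>\pi/(2d)$ and real normalized eigenfunctions $\phi_l$. Put $q=(\xi^2+\kappa)^{1/2}$. The Neumann-to-Dirichlet map of $\Pi$ on $\Gamma_d$ is a Fourier multiplier. Computing its symbol directly and by expansion in eigenfunctions, we get
\begin{equation}\label{symbol}
\frac{\tanh(qd)}{q}+\frac{\cosh^{-2}(qd)}{q\tanh(qd)-\lambda}=\frac1{N(\xi^2-\mu^2)}+\mathfrak m(\xi),\qquad
\mathfrak m(\xi)=\sum_{l\ge1}\frac{\phi_l(-d)^2}{q^2+b_l^2}>0 .
\end{equation}
Let $\Gev$ be the kernel with symbol $\mathfrak m$. The Volterra kernel and the outgoing kernel are
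\begin{equation}\label{kernels}
\GV=\Gev-\frac{\sin(\mu y)}{N\mu}\one_{y>0},\qquad\qquad
\Gout=\Gev+\frac{ie^{i\mu|y|}}{2N\mu}=\GV+\frac{ie^{-i\mu y}}{2N\mu}.
\end{equation}

\begin{lemma}\label{lemKernel}
For each compact subset of $\{\mu\ge0,\ \kappa\ge0\}$ there are a complex neighbourhood and $\eta\in(0;1/2)$ such that
\[
(\mu,\kappa)\mapsto\cosh(\eta y)\Big(\Gev-G^0+\frac{e^{-|y|}}{2N}\Big)
\]
extends to a bounded holomorphic map from this neighbourhood into $H^2(\bbR)$.
\end{lemma}

\begin{proof}
The function $\Lambda(t)=\sqrt t\tanh(d\sqrt t)$ is holomorphic near $[0;\infty)$, where $\Lambda'>0$. So $(\Lambda(t)-\Lambda(t'))/(t-t')$ is holomorphic and non-zero near $[0;\infty)^2$. We have $q^2-a^2=\xi^2-\mu^2$ and $N=\cosh^2(ad)\Lambda'(a^2)$. Hence the poles at $\xi^2=\mu^2$ cancel in \eqref{symbol}, and $\mathfrak m$ is holomorphic in $(\xi,\mu,\kappa)$ near $\bbR\times[0;\infty)^2$. For bounded complex $(\mu,\kappa)$ near the compact set, $|\operatorname{Im}\xi|\le1/2$ and large $|\xi|$, formula \eqref{symbol} shows that $\mathfrak m-\langle\xi\rangle^{-1}+N^{-1}\langle\xi\rangle^{-2}$ is holomorphic and $O(|\xi|^{-3})$. It remains to apply Plancherel's theorem on the lines $\operatorname{Im}\xi=\pm\eta$ for small $\eta$.
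\end{proof}

For a kernel $G$, let $G_{jl}$ be the integral operator on $I$ with kernel
\[
G(y-y'+y_j-y_l)-\one_{j=l}\,G^0(y-y') .
\]
If $\phi\in H^2(-2\ell;2\ell)$, then $\phi(y-y')$ lies in the Hilbert tensor product $X\otimes X$. It therefore defines a Hilbert--Schmidt operator $X'\to X$, of Hilbert--Schmidt norm at most $C\|\phi\|_{H^2}$. By Lemma \ref{lemKernel}, $\GV-G^0$ and $\Gout-G^0$ belong to $H^2_{\rm loc}$, since the jumps of the derivatives at $0$ cancel. Away from $0$, the kernel $G^0$ is smooth and decays like $e^{-|y|}$ or faster, together with its derivatives. So the Hilbert--Schmidt norms of $\GV_{jl}$ and $\Gout_{jl}$ are bounded uniformly in $j,l$ for each $(\mu,\kappa)\in\mathcal P$. In the neighbourhood given by Lemma \ref{lemKernel},
\begin{equation}\label{decay}
\|\Gev_{jl}\|_{\rm HS}\le Ce^{-\eta|y_j-y_l|},\qquad j\ne l .
\end{equation}

\subsection{The discrete system.}\label{ssSystem}
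Let $\cT_j$ be the operator $\cT$ of the cavity $\varpi_j$, and let $(\mu,\kappa)\in\mathcal P$.

\begin{lemma}\label{lemSystem}
Every solution has amplitudes $A_\pm,B_\pm$. The solutions with given $(A_-,B_-)$ correspond bijectively to the sequences $(f_j)\in\ell^\infty(\bbZ;X)$ such that
\begin{equation}\label{system}
f_j+\sum_l\GV_{jl}\sigma_l=A_-e^{i\mu y_j}e_\mu+B_-e^{-i\mu y_j}e_{-\mu},\qquad\sigma_l=\cT_lf_l .
\end{equation}
Moreover,
\begin{equation}\label{ampl}
A_+=A_-+\sum_l\frac{e^{-i\mu y_l}\langle\sigma_l,e_{-\mu}\rangle}{2iN\mu},\qquad
B_+=B_--\sum_l\frac{e^{i\mu y_l}\langle\sigma_l,e_{\mu}\rangle}{2iN\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a solution, and let $U_j$ be its restriction to the $j$th cavity, translated back to $\varpi_j$. The number $\fb(U_j,W)$ depends only on the trace of $W$ on $\Xi_j$. So $\langle\sigma_j,w\rangle=\fb(U_j,W)$, $(w,W)\in\cV$, defines $\sigma_j\in H^{-1/2}(\bbR)$ supported in $\overline{\Xi_j}$. In $\Pi$, the function $u$ solves the flat problem with $\partial_\nu u=-\sigma$ on $\Gamma_d$, where $\sigma=\sum\sigma_j(\cdot-y_j)$. The weak form of this problem shows that $(\sigma_j)$ is bounded in $H^{-1/2}$.

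Write $u=\psi(y)\cosh(a(z+d))+u^\perp$ in $\Pi$, with $u^\perp(y,\cdot)$ orthogonal to $\cosh(a(z+d))$. The problem decouples, and $\psi''+\mu^2\psi=\sigma/N$. The problem for $u^\perp$ is coercive because $b_1>0$, and remains so with small exponential weights. Thus $u^\perp$ is its only solution which is bounded in $H^1(\Pi_L)$. It is the sum of exponentially localized contributions of the $\sigma_j$, and its trace on $\Gamma_d$ is $-\Gev*\sigma$. Define on $I$
\[
f_j=u(\cdot+y_j,-d)+G^0*\sigma_j=\psi(\cdot+y_j)-\sum_l\Gev_{jl}\sigma_l .
\]
This sequence is bounded in $X$, by \eqref{decay} and because the symbol of $\Gev-G^0$ is $O(\xi^{-2})$. The pair $(-G^0*\sigma_j,U_j)$ solves \eqref{cell} with $f=f_j$, so $\sigma_j=\cT_jf_j$. By \eqref{upper}, $\sum\|\sigma_j\|_{X'}<\infty$ and $\|\sigma_j\|_{H^{-1/2}}\to0$. Therefore $u^\perp$ tends to zero at infinity, and
\[
\psi=A_-e_\mu+B_-e_{-\mu}+(N\mu)^{-1}\big(\one_{y>0}\sin(\mu y)\big)*\sigma
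\]
for some constants $A_-,B_-$. This gives the amplitudes, \eqref{system} and \eqref{ampl}.

Conversely, given a bounded solution of \eqref{system}, define $\psi$ and $u^\perp$ by the same formulas, and $U_j$ by \eqref{cell}. Equation \eqref{system} says that the traces agree on the mouths, and \eqref{cell} says that the fluxes agree. We obtain a solution, and the two constructions are inverse to each other.
\end{proof}

We also need a Hilbert space form of the system. Let $[\cdot,\cdot]$ be the bilinear form on $X$, and on $\cH=\ell^2(\bbZ;X)$, with $[x,\bar x]=\|x\|^2$. By Lemma \ref{lemCell} there is a real non-negative operator $S_j$ on $X$ with $\langle\cT_jf,\tilde f\rangle=[S_jf,S_j\tilde f]$ and $\|S_j\|^2\le C\sfs_j$. Define $S_j':X\to X'$ by $\langle S_j'x,f\rangle=[x,S_jf]$, and put
\begin{equation}\label{defK}
K[G]=(S_jG_{jl}S_l')_{j,l},\qquad g_\mu=(e^{i\mu y_j}S_je_\mu)_j,\qquad
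\|K[G]\|^2_{\rm HS}\le C\sum_{j,l}\sfs_j\sfs_l\|G_{jl}\|^2_{\rm HS}.
\end{equation}
With $x_j=S_jf_j$, so that $\sigma_j=S_j'x_j$, relations \eqref{system} and \eqref{ampl} become
\begin{equation}\label{Hsystem}
(\Id+K[\GV])x=A_-g_\mu+B_-g_{-\mu},\qquad A_+=A_-+\frac{[x,g_{-\mu}]}{2iN\mu},\qquad B_+=B_--\frac{[x,g_\mu]}{2iN\mu}.
\end{equation}
Conversely, if $x\in\cH$ solves \eqref{Hsystem}, then $\sigma_l=S_l'x_l$ is summable in $X'$, and \eqref{system} defines a bounded sequence with $S_jf_j=x_j$. Put $K(\mu)=K[\Gout]$. By \eqref{kernels}, the first equation in \eqref{Hsystem} can be replaced by
\begin{equation}\label{Hout}
(\Id+K(\mu))x=A_-g_\mu+B_+g_{-\mu}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{propScat}]
The amplitudes exist by Lemma \ref{lemSystem}. Test \eqref{WW} with $\chi(y)\bar u$, where $\chi$ is a cut-off function whose derivative is supported in two distant gaps between the cavities. Taking imaginary parts and passing to the limit gives \eqref{flux}. The operator $K(\mu)$ is compact, and it is symmetric for $[\cdot,\cdot]$ since $\Gout$ is even. Any $x\in\ker(\Id+K(\mu))$ gives a solution with $A_-=B_+=0$. Then $B_-=0$ by \eqref{flux}, that is $[x,g_\mu]=0$. By the Fredholm alternative, $(\Id+K(\mu))x=g_\mu$ is solvable.
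\end{proof}

\section{Justification of the construction.}\label{secJustif}

We return to the notation of Section \ref{secMain}. The estimates of \cite{CNT} concern a fixed number of tunnels of comparable widths and real parameters. We need them without these restrictions, and give a direct proof.

\subsection{Thin tunnels.}
Let $\cT^\eps$ be the operator $\cT$ of the cavity \eqref{tunnels}.

\begin{lemma}\label{lemThin}
We have $\sfs(\varpi^\eps)\le C|\eps|$. There is $\kappa_*\in(0;\ell^{-2})$, depending only on $\ell$, such that $\cT^\eps$ extends holomorphically to $\operatorname{Re}\kappa>-\kappa_*$. For such $\kappa$, uniformly for bounded $(\mu,\kappa)\in\bbC^2$ and $\eps\in[0;\eps_*]^M$,
\begin{equation}\label{thin}
\begin{gathered}
\|\cT^\eps\|_{X\to X'}\le C|\eps|,\\
\langle\cT^\eps e_{\pm\mu},e_{\mp\mu}\rangle=2N\mu\,\eps\cdot\beta+O(|\eps|^{3/2}),\qquad
\langle\cT^\eps e_{\pm\mu},e_{\pm\mu}\rangle=2N\mu\,\eps\cdot\gamma+O(|\eps|^{3/2}).
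\end{gathered}
\end{equation}
For fixed $\kappa\ge0$, the operator $\cT^\eps:X\to X'$ is norm continuous in $\eps\in[0;\eps_*]^M$.
\end{lemma}

\begin{proof}
Integration along the semicircles gives $\|W\|^2_{L^2(\varpi^\eps)}\le C(\ell)(\|\nabla W\|^2_{L^2(\varpi^\eps)}+\|w\|^2_{L^2(\bbR)})$ on $\cV$. So the form in \eqref{cell} is coercive, uniformly in $\eps$, for $\operatorname{Re}\kappa>-\kappa_*$ with $\kappa_*=\kappa_*(\ell)$ small. This gives the holomorphic extension.

In the tunnel of radius $r=r_m$ and width $\eps^m>0$ use the coordinates $s\in(0;\pi r)$, $t\in(0;\eps^m)$ defined by $x=((r+t)\cos(s/r),\,-d-(r+t)\sin(s/r))$. The metric is Euclidean up to a factor $1+O(\eps^m)$. For $f\in X$ let $F^0(s)$ solve $-\partial_s^2F^0+\kappa F^0=0$ with $F^0(0)=f(r)$ and $F^0(\pi r)=f(-r)$. Put
\[
F=F^0+\Big(1-\frac s{\eps^m}\Big)_+\big(f(r+t)-f(r)\big)+\Big(1-\frac{\pi r-s}{\eps^m}\Big)_+\big(f(-r-t)-f(-r)\big).
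\]
Doing this in each tunnel, we get $F=f$ on $\Xi$ and
\begin{equation}\label{ext}
\|F^0\|^2_{H^1(\varpi^\eps)}\le C|\eps|\,\|f\|_X^2,\qquad\|F-F^0\|^2_{H^1(\varpi^\eps)}\le C|\eps|\,\|f'\|^2_{L^2(\Xi)} .
\end{equation}
This proves the bound on the size. Let $\tilde F$ be built from $\tilde f$ in the same way. By \eqref{cell},
\begin{equation}\label{split}
\langle\cT^\eps f,\tilde f\rangle=\fb(U,\tilde F)=\fb(F,\tilde F)+\fb(\tilde F,U-F),
\end{equation}
and $(v,U-F)\in\cV$ solves the coercive problem with right-hand side $-\fb(F,\cdot)$. Hence $\|U\|_{H^1}\le C\|F\|_{H^1}$, which gives the first bound in \eqref{thin}.

Now let $f,\tilde f\in\{e_\mu,e_{-\mu}\}$. Then $\|F-F^0\|_{H^1}\le C|\eps|$ by \eqref{ext}. Replace $F$ by $F^0$ and the metric by the Euclidean one, and integrate by parts in $s$. Since $H^{1/2}(\bbR)\subset L^4(\bbR)$, we find
\[
|\fb(F,W)|\le C\|w\|_{L^1(\Xi)}+C|\eps|\,\|W\|_{H^1}\le C|\eps|^{3/4}\|(w,W)\|_{\cV},
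\]
and the same holds for $\tilde F$. So $\|(v,U-F)\|_\cV\le C|\eps|^{3/4}$, and the last term in \eqref{split} is $O(|\eps|^{3/2})$. Up to $O(|\eps|^{3/2})$, the term $\fb(F,\tilde F)$ is the sum over the tunnels of
\[
\eps^m\!\int_0^{\pi r}\!(\partial_sF^0\,\partial_s\tilde F^0+\kappa F^0\tilde F^0)\,ds
=\frac{\eps^m\sfk}{\sinh(\pi\sfk r)}\sum_\pm f(\pm r)\big(\cosh(\pi\sfk r)\tilde f(\pm r)-\tilde f(\mp r)\big).
\]
Comparison with \eqref{betagamma} gives \eqref{thin}.

Finally let $\kappa\ge0$ and $\eps'\to\eps$. We claim that the minimum \eqref{minimum} converges for each $f$. Let $(v,U)$ be the minimizer for $\eps$, and let $F_*$ be an $H^1$ function in $\{z<-d\}$ with trace $f+v$ on $I$. The difference $U-F_*$ vanishes on the mouth. Extend it to the tunnels of width $\eps_*$ by repeated even reflection in $t$, and by zero if $\eps^m=0$. Adding $F_*$ back, we get a competitor for every $\eps'$, whose energy converges to the minimum for $\eps$. In the other direction, the minimizers for $\eps'$ have bounded energy. A subsequence converges weakly in $H^{1/2}(\bbR)\times H^1(\varpi^{(1-\delta)\eps})$ for every $\delta\in(0;1)$. The limit is a competitor for $\eps$, and weak lower semicontinuity proves the claim. By \eqref{upper} the forms $\cT^\eps$ are uniformly bounded on $H^{1/2}(I)$, into which $X$ embeds compactly. So the convergence is uniform on the unit ball of $X$.
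\end{proof}

\subsection{Proof of Proposition \ref{propAsym}.}\label{ssProofAsym}
Since $y_j=jh$, we may put $E_0=\GV_{jj}$ and $E_{j-l}=\Gev_{jl}$ for $j\ne l$. We apply Lemma \ref{lemKernel} to $\Sigma$, set $\delta=\eta h/3$, and take $\cO$ inside the neighbourhood given by that lemma. Then the $E_p:X'\to X$ are holomorphic in $\cO$, with $\|E_p\|\le Ce^{-3\delta|p|}$. We also require $h|\operatorname{Im}\mu|<\delta$ and $\operatorname{Re}\kappa>-\kappa_*$ in $\cO$. These are the conditions announced in \S\ref{ssArray}.

\smallskip\noindent{\bf Step 1. Elimination of the evanescent fields.}
Let $Z_j=(A_j,B_j)^\top$ be given by the right-hand sides of \eqref{ampl}, with the sums restricted to $l<j$. Then \eqref{system} reads
\[
f_j+\sum_lE_{j-l}\cT_lf_l=A_je^{i\mu y_j}e_\mu+B_je^{-i\mu y_j}e_{-\mu}.
\]
Write $E=(E_{j-l})$ and $\cT=\operatorname{diag}(\cT_j)$. By \eqref{thin}, $\sup_j\|\cT_j\|\le Cn^{-1/3}$. So $\Id+E\cT$ is inverted by a Neumann series, uniformly on $\cO$, among the operator matrices $(Y_{jl})$ with $\sup_j\sum_le^{2\delta|j-l|}\|Y_{jl}\|<\infty$. Hence on $\Sigma$
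\[
\sigma_j=\sum_l\mathcal S_{jl}\big(A_le^{i\mu y_l}e_\mu+B_le^{-i\mu y_l}e_{-\mu}\big),\qquad\mathcal S=\cT-\cT(\Id+E\cT)^{-1}E\cT .
\]
The $\mathcal S_{jl}$ are holomorphic in $\cO$, and $\|\mathcal S_{jl}-\one_{j=l}\cT_j\|\le C|\eps_j||\eps_l|e^{-2\delta|j-l|}$. We insert this in the definition of $Z_j$ and use \eqref{thin}. It follows that the solutions of \eqref{system} correspond bijectively to the bounded sequences which tend to $(A_-,B_-)^\top$ as $j\to-\infty$ and satisfy
\begin{equation}\label{recur}
Z_{j+1}-Z_j=\mathbb M_jZ_j+\sum_l\mathbb E_{jl}Z_l,\qquad
\mathbb M_j=i\begin{pmatrix}-\eps_j\cdot\beta&-\zeta^{-j}\,\eps_j\cdot\gamma\\ \zeta^j\,\eps_j\cdot\gamma&\eps_j\cdot\beta\end{pmatrix}.
\end{equation}
The phase factors in the remainder $\mathbb E_{jl}$ are $e^{\pm i\mu(y_j-y_l)}$ and $e^{\pm i\mu(y_j+y_l)}=\zeta^{\pm j}e^{\mp i\mu(y_j-y_l)}$, and $|e^{\pm i\mu(y_j-y_l)}|\le e^{\delta|j-l|}$ in $\cO$. Thus
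\[
\|\mathbb E_{jl}\|_n\le C\omega(j/n)\big(\one_{j=l}|\eps_j|^{3/2}+|\eps_j||\eps_l|e^{-\delta|j-l|}\big).
\]
Recall \eqref{ansatz}, and note that $\omega(j/n)\le\omega(1)$ for $|j|\le n$. We obtain
\begin{equation}\label{sums}
\sum_j\|\mathbb M_j\|_n\le C,\qquad\sum_{j,l}\|\mathbb E_{jl}\|_n\le C\big(n^{-1/2}+|c|_n^{3/2}+n^{-1}+|c|_n^2\big)\le Cn^{-1/2}.
\end{equation}

\smallskip\noindent{\bf Step 2. Solvability.}
On $\ell^\infty(\bbZ;\cA_n^2)$, the Volterra operator $V:Z\mapsto(\sum_{l<j}\mathbb M_lZ_l)_j$ satisfies $\|V^p\|\le C^p/p!$. So $\|(\Id-V)^{-1}\|\le e^C$. By \eqref{sums}, the terms $\mathbb E_{jl}$ are a small perturbation of the summed form of \eqref{recur}. For large $n$ there is therefore a unique solution with limit $(1,0)^\top$ at $-\infty$, and
\begin{equation}\label{BV}
\sup_j\|Z_j\|_n+\sum_j\|Z_{j+1}-Z_j\|_n\le C .
\end{equation}
The same argument applies in $\ell^\infty(\bbZ;\bbC^2)$ at each point of $\Sigma$. So a solution of \eqref{WW} is determined by $(A_-,B_-)$, and there are no trapped modes.

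\smallskip\noindent{\bf Step 3. Averaging.}
Put $\tilde A_j=\alpha_j^{-1}A_j$ and $\tilde B_j=\alpha_jB_j$. We have $\alpha_{j+1}=\alpha_j(1-i\tau\cdot\beta/n+O(n^{-2}))$ for $0\le j<n$, and $\alpha_{j+1}=\alpha_j$ otherwise. By \eqref{recur}--\eqref{BV},
\begin{equation}\label{gauge}
\begin{aligned}
\tilde A_{j+1}-\tilde A_j&=-i\,(c_j\cdot\beta)\tilde A_j-i\,\alpha_j^{-2}\zeta^{-j}(\eps_j\cdot\gamma)\tilde B_j+\mathsf e_j,\\
\tilde B_{j+1}-\tilde B_j&=\phantom{-}i\,(c_j\cdot\beta)\tilde B_j+i\,\alpha_j^{2}\zeta^{j}(\eps_j\cdot\gamma)\tilde A_j+\mathsf e_j',
\end{aligned}
\end{equation}
with $\sum(\|\mathsf e_j\|_n+\|\mathsf e'_j\|_n)\le Cn^{-1/2}$. For $0\le p\le n$, the sums $\sum_{j=0}^{p-1}\zeta^{\pm j}=(1-\zeta^{\pm p})/(1-\zeta^{\pm1})$ are bounded in $\cA_n$. By \eqref{BV}, the sequences $\alpha_j^{2}\tilde A_j$ and $\alpha_j^{-2}\tilde B_j$ are bounded and have bounded variation in $\cA_n$. Summation by parts shows that the part $\tau/n$ of $\eps_j$ contributes $O(1/n)$ to every partial sum of \eqref{gauge}. Hence
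\[
\sup_j\big(\|\tilde A_j-1\|_n+\|\tilde B_j\|_n\big)\le C(|c|_n+n^{-1/2})\le Cn^{-1/3}.
\]
We put this back into the second line of \eqref{gauge} and sum over $j$. This gives
\[
\Big\|\lim_{j\to+\infty}\tilde B_j-\mathscr L_\tau c\Big\|_n\le C(n^{-1/3}|c|_n+n^{-1/2})\le Cn^{-1/2}.
\]
Since $\alpha_j=e^{-i\tau\cdot\beta}$ for $j\ge n$, \eqref{mainest} follows.

\smallskip\noindent{\bf Step 4. Continuity.}
Fix $n$ and a point of $\Sigma$. The series $\sum|\eps_j|$ converges uniformly on $\cK_n$. So, by Lemma \ref{lemThin}, the sequence $(\cT_j)$ depends continuously on $(\tau,c)$ for the norm $\sum_j\|\cT_j\|_{X\to X'}$. The operator on $\ell^\infty(\bbZ;X)$ defined by the left-hand side of \eqref{system} is then norm continuous. It is a compact perturbation of the identity, because the $\cT_l$ are compact with summable norms. It is injective by Step 2, hence invertible. Thus $(f_j)$ and the amplitudes \eqref{ampl} are continuous in $(\tau,c)$.\qed

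\subsection{Proof of Proposition \ref{propSynth}.}

\begin{lemma}\label{lemIndep}
The functions $r\mapsto\beta_r(\mu,\kappa)$, indexed by $(\mu,\kappa)\in\mathcal P$, are linearly independent on $\mathscr R$. For fixed $\mu>0$, so are the functions $r\mapsto\partial_\kappa^p\gamma_r(\mu,\kappa)$, indexed by $\kappa\ge0$ and $p\ge0$.
\end{lemma}

\begin{proof}
These functions are meromorphic in $r\in\bbC$ and regular at $0$, where $\mathscr R$ accumulates. So a linear relation on $\mathscr R$ holds for all $r$. By the Leibniz rule we may drop the factor $1/(N\mu)$ in \eqref{betagamma}.

As $r\to+\infty$, we have $\beta_r=\sfk-2\sfk e^{-\pi\sfk r}\cos(2\mu r)+O(e^{-2\pi\sfk r})$ if $\sfk>0$, and $\beta_r=(1-\cos(2\mu r))/(\pi r)$ if $\sfk=0$. In a non-trivial relation the limits at infinity cancel. The terms with the smallest $\sfk$ then give a trigonometric polynomial in $r$ which tends to zero, and so vanishes. This is impossible because the corresponding $\mu$ are distinct and positive.

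For $\sfk>0$, the function $\gamma_r$ is holomorphic in $|r|<1/\sfk$, and its numerator equals $-\cosh(2\mu/\sfk)-1\neq0$ at $r=i/\sfk$. So $\partial_\kappa^p\gamma_r$ has a pole of exact order $p+1$ there. By looking at the largest $\sfk$, and then at the largest $p$, we see that a relation contains no term with $\sfk>0$. At $\kappa=0$ we have $\partial^p_\kappa\gamma_r=r^{2p-1}(C_p\cos(2\mu r)-C_p')$. Here $C_p\ne0$, since all even Taylor coefficients of $t\coth t$ are non-zero. These entire functions are linearly independent.
\end{proof}

By the first statement, the vectors $\beta_r|_{\Sigma_0}$, $r\in\mathscr R$, span $\bbR^{\Sigma_0}$. So finitely many radii give (a). Both (a) and (b) persist when radii are added, and it remains to prove (b).

Let $\mathfrak B$ be the algebra of series $\sum x_j\zeta^j$ on the unit circle with norm $\sum(1+|j|)\omega(j)|x_j|$. The weight is even and submultiplicative, and its logarithm satisfies \eqref{logint}. By the Beurling--Domar theorem \cite{Domar}, $\mathfrak B$ is a regular Banach algebra whose spectrum is the circle. We use two standard consequences of regularity. First, $\mathfrak B$ contains partitions of unity subordinate to any open cover of a compact set. Second, the algebra of restrictions to a compact subset of the circle has this subset as its spectrum. By the holomorphic functional calculus, if $\chi\in\mathfrak B$ and $f$ is bounded and holomorphic in a fixed complex neighbourhood of $\operatorname{supp}\chi$, then
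\begin{equation}\label{calculus}
\|\chi f\|_{\mathfrak B}\le C\sup|f| .
\end{equation}

\smallskip\noindent{\bf Step 1. Local representation.}
Let $\mu_0$ belong to the projection $\Sigma'$ of $\Sigma$ on the $\mu$-axis. By Definition \ref{defAdm}, the fibre of $\Sigma$ over $\mu_0$ is finite. Apply the Weierstrass preparation theorem at each of its points and multiply the resulting polynomials. We get a monic polynomial $Q(\mu,\cdot)$ in $\kappa$, of some degree $p$, whose coefficients are holomorphic in a disc $\mathcal N\ni\mu_0$. It vanishes on $\Sigma\cap\{\mu\in\mathcal N\}$, and the roots of $Q(\mu_0,\cdot)$ are the points of the fibre. Shrinking $\mathcal N$, we may assume that all roots stay in a compact part of a union $\mathcal D$ of small discs, with $\overline{\mathcal N}\times\overline{\mathcal D}\subset\cO$.

For $\varphi\in H^\infty(\cO)$ let $\operatorname{Rem}\varphi(\mu)\in\bbC^p$ be the coefficient vector of the remainder of $\varphi(\mu,\cdot)$ modulo $Q(\mu,\cdot)$. By Hermite's integral formula on $\partial\mathcal D$, it is holomorphic in $\mu$ and bounded by $C\|\varphi\|_\infty$. Every linear form in $\operatorname{Rem}\varphi(\mu_0)$ is a combination of $\kappa$-derivatives of $\varphi$ at the points of the fibre. So, by Lemma \ref{lemIndep}, there are $p$ radii for which the vectors $\operatorname{Rem}\gamma_r(\mu_0)$ form a basis of $\bbC^p$. After shrinking $\mathcal N$ again, Cramer's rule gives
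\[
\varphi=\sum_rf_r(\mu)\,\gamma_r\quad\mbox{on }\Sigma\cap\{\mu\in\mathcal N\},
\]
where the $f_r$ are holomorphic in $\mathcal N$ and bounded by $C\|\varphi\|_\infty$. The radii and $\mathcal N$ do not depend on $\varphi$.

\smallskip\noindent{\bf Step 2. Real coefficients.}
Cover $\Sigma'$ by finitely many such discs, and collect the radii used. The map $\mu\mapsto\zeta$ identifies $\Sigma'$ with a compact subset of the open upper half-circle. A partition of unity supported in this half-circle, together with \eqref{calculus}, gives $\varphi=\sum_m\psi_m(\zeta)\gamma_{r_m}$ on $\Sigma$. Here $\|\psi_m\|_{\mathfrak B}\le C\|\varphi\|_\infty$, and $\psi_m$ vanishes on the lower half-circle. The function $\psi_m(\zeta)+\overline{\psi_m(\bar\zeta)}$ coincides with $\psi_m$ on $\Sigma'$ and has real Fourier coefficients. Denote their sequence by $x^m$.

\smallskip\noindent{\bf Step 3. Non-negative coefficients.}
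Take a non-zero $\chi\ge0$ in $\mathfrak B$ supported in a short arc around $\zeta=1$. Let $\chi_j$ be its Fourier coefficients and put $\mathsf p_j=|\chi_j/\chi_0|^2$. Then $\mathsf p_j\ge0$ and $\mathsf p_0=1$. The series $\sum\mathsf p_j\zeta^j$ belongs to $\mathfrak B$. It is a multiple of the autocorrelation of $\chi$, so it vanishes on $\Sigma'$ if the arc is short enough. Therefore the sequence
\[
c^m=x^m+\mathsf p*|x^m|
\]
is non-negative, has weighted norm at most $C\|\varphi\|_\infty$, and has the same Fourier series as $x^m$ on $\Sigma'$. The vectors $c_j=(c^m_j)_{m=1}^M$ satisfy (b).\qed

\section{Obstructions.}\label{secObs}

We now prove Theorem \ref{thObs}. The topography is arbitrary, $\kappa\ge0$ is fixed, and we use the notation of \S\ref{ssSystem}. By \eqref{Hsystem} and \eqref{Hout},
\begin{equation}\label{RT}
2iN\mu\,R=[x,g_\mu],\qquad 2iN\mu\,(T-1)=[x,g_{-\mu}],\qquad\mbox{where }(\Id+K(\mu))x=g_\mu .
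\end{equation}
We use the following positivity property twice. Suppose that $x\in\cH$ has components $x_j=S_jf_j$ with $f_j\in X$. Put $\sigma_j=S'_jx_j=\cT_jf_j$ and $\sigma=\sum\sigma_j(\cdot-y_j)$. By the definition of $G_{jl}$,
\begin{equation}\label{pos}
[(\Id+K[G])x,\bar x]=\langle G*\sigma,\bar\sigma\rangle+\sum_j\big(\|x_j\|^2-\|\sigma_j\|^2_{H^{-1/2}}\big).
\end{equation}
Every term of the last sum is non-negative by \eqref{upper}. Also, $\sigma=0$ implies $x=0$, since $\|x_j\|^2=\langle\sigma_j,\bar f_j\rangle$.

\subsection{Waves near the cut-off.}\label{ssLow}
We claim that for small $\mu>0$ the system
\begin{equation}\label{low}
(\Id+K[\GV])x=A\,g_\mu,\qquad[x,g_\mu]=0
\end{equation}
has only the solution $(x,A)=0$. By \eqref{Hsystem} this gives (i). It also shows that $\Id+K(\mu)$ is invertible for small $\mu$. Indeed, by the proof of Proposition \ref{propScat}, an element of its kernel solves \eqref{low} with $A=0$.

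For $\mu\le1$ we have $\|\GV_{jl}\|_{\rm HS}\le C(1+|y_j|+|y_l|)$. By \eqref{moment}, \eqref{defK} and Lemma \ref{lemKernel}, $K[\GV]$ converges in Hilbert--Schmidt norm as $\mu\to0$. The limit is $K[G^\dagger]$, where $G^\dagger=\Gev-N^{-1}y\one_{y>0}$ is taken at $\mu=0$. If $\kappa>0$, then $g_\mu\to g:=(S_j1)_j$ in $\cH$. If $\kappa=0$, then $S_j1=0$ and $g_\mu/(i\mu)\to g:=(S_jy)_j$. In that case we replace $g_\mu$ by $g_\mu/(i\mu)$ in \eqref{low}. In both cases $g$ is real, and $g\ne0$ by Lemma \ref{lemCell}.

Suppose that the claim fails along a sequence $\mu\to0$, and normalize by $\|x\|+|A|=1$. By compactness we get $(x,A)\ne0$ with
\[
(\Id+K[G^\dagger])x=Ag,\qquad[x,g]=0 .
\]
Then $x_j$ lies in the range of $S_j$, and the left-hand side of \eqref{pos} vanishes for $G=G^\dagger$. In both cases $\sum\langle\sigma_j,1\rangle=0$. Moreover $\sum(1+|y_j|)\|\sigma_j\|_{X'}<\infty$ by \eqref{moment} and the Cauchy--Schwarz inequality. So the primitive $\Theta=\one_{y>0}*\sigma$ lies in $L^1\cap L^2(\bbR)$, and integration by parts gives
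\[
\langle G^\dagger*\sigma,\bar\sigma\rangle=\frac1{2\pi}\int\mathfrak m\,|\hat\sigma|^2\,d\xi+\frac1N\int|\Theta|^2\,dy .
\]
Since $\mathfrak m>0$, \eqref{pos} forces $\sigma=0$. Then $x=0$ and $A=0$, a contradiction.\qed

\subsection{Sets of positive measure.}
Take $\mu_1$ in the range of \S\ref{ssLow}, so that $R(\mu_1)\neq0$ and $\Id+K(\mu_1)$ is invertible. It suffices to prove (iii) and (iv) on $[\mu_1;\mu_2]$ for all such $\mu_1$ and all $\mu_2>\mu_1$. Let $\mathcal D=[\mu_1;\mu_2]+i[0;\delta]$ with $\delta>0$ small. Call a function \emph{regular} if it is continuous on $\mathcal D$ and holomorphic inside. We use three classical facts.

\smallskip
(F1) A regular function which vanishes on a subset of positive measure of $[\mu_1;\mu_2]$ vanishes identically. This is the Riesz boundary uniqueness theorem.

(F2) Beurling's quasianalyticity theorem \cite[Chap.\,VII, \S B.3]{Koosis}. Let $\varphi$ be continuous on $[\mu_1;\mu_2]$, and let $\rho\ge0$ be non-decreasing and violate \eqref{logint}. Assume that for each $t\ge1$ there is a regular $\varphi_t$ with $|\varphi_t|\le Ce^{Ct}$ on $\mathcal D$ and $|\varphi-\varphi_t|\le Ce^{-\rho(t)}$ on $[\mu_1;\mu_2]$. If $\varphi$ vanishes on a set of positive measure, it vanishes identically.

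(F3) The functions $\det_2(\Id+K)$ and $\operatorname{Adj}K=\det_2(\Id+K)\,(\Id+K)^{-1}$ extend to entire functions of the Hilbert--Schmidt operator $K$. The first vanishes exactly when $\Id+K$ is not invertible \cite[Chap.\,9]{Simon}.

\smallskip
Let $\tilde K(\mu)$ be the matrix with entries $e^{-i\mu(y_j-y_l)}K(\mu)_{jl}$. For $\operatorname{Im}\mu\ge0$, both $e^{i\mu|y|}$ and $e^{i\mu(|y|-y)}$ are bounded by $1$. So, by Lemma \ref{lemKernel}, \eqref{decay} and \eqref{defK}, $K$ and $\tilde K$ are regular with values in the Hilbert--Schmidt class if $\delta$ is small. Put $\tilde g_\mu=(S_je_\mu)_j$, which is entire in $\mu$. For real $\mu$, \eqref{RT} gives
\[
2iN\mu\,(T-1)\det\nolimits_2(\Id+K(\mu))=[\operatorname{Adj}\tilde K(\mu)\,\tilde g_\mu,\ \tilde g_{-\mu}] .
\]
The right-hand side is regular. If $T=1$ on a set of positive measure, (F1) gives $T(\mu_1)=1$. Then $R(\mu_1)=0$, which is false. This proves (iii).

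For (iv), the reflection $y\mapsto-y$ preserves the set $\{R=0\}$. So we may assume that the series converges over $j<0$, whence $\sum_{y_j<-t}\sfs_j\le Ce^{-\rho(t)}$. On $[\mu_1;\mu_2]$ consider the continuous function
\[
\varphi(\mu)=[\operatorname{Adj}K(\mu)\,g_\mu,\ g_\mu]=2iN\mu\,R\,\det\nolimits_2(\Id+K(\mu)).
\]
Define $\varphi_t$ by deleting from $g_\mu$ the components with $y_j<-t$. Then $\varphi_t$ is regular, $|\varphi_t|\le Ce^{2\delta t}$ on $\mathcal D$, and $|\varphi-\varphi_t|\le Ce^{-\rho(t)/2}$ on $[\mu_1;\mu_2]$. Since $\varphi(\mu_1)\ne0$, (F2) applied with $\rho/2$ proves (iv).\qed

\subsection{High frequencies.}
It remains to prove (ii). We show that single scattering dominates on average, and that it cannot be small because of the end points of the mouths.

\smallskip\noindent{\bf Step 1. The limit kernel.}
Write $\Gout=G^\infty+G^1$ according to the left-hand side of \eqref{symbol}, so that $G^\infty$ has the symbol $\tanh(qd)/q$. This symbol is positive and equals $\langle\xi\rangle^{-1}+O(\langle\xi\rangle^{-3})$, and all derivatives of $G^\infty$ are bounded for $|y|\ge h-2\ell$. The kernel $G^1$ is the Fourier integral of the second, exponentially decaying, term along the real axis indented below $\mu$ and above $-\mu$. It is smooth and even. For $y\ge0$, moving the contour gives
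\[
G^1(y)=\frac{ie^{i\mu y}}{2N\mu}+\frac1{2\pi}\int_{\operatorname{Im}\xi=\pi/(4d)}\frac{e^{i\xi y}\,d\xi}{\cosh^2(qd)\,(q\tanh(qd)-\lambda)} .
\]
At the two ends of this line, $\operatorname{Im}(q\tanh(qd))\to\pm\pi/(4d)$. So $|q\tanh(qd)-\lambda|$ is bounded below on the line for large $\lambda$, and it tends to infinity pointwise. Also $N$ grows exponentially in $\mu$. Thus $G^1$ and each of its derivatives tend to zero uniformly as $\mu\to\infty$.

It follows that $K(\mu)\to K[G^\infty]$ in norm. By \eqref{pos}, $\Id+K[G^\infty]$ is injective, hence invertible. For large $\mu$, all $j,l$ and all $\sigma,\sigma'\in X'$ we therefore have
\begin{equation}\label{high}
\|(\Id+K(\mu))^{-1}\|\le C,\qquad|\langle\Gout_{jl}\sigma,\sigma'\rangle|\le C\|\sigma\|_{H^{-3/2}}\|\sigma'\|_{H^{-3/2}} .
\end{equation}

\smallskip\noindent{\bf Step 2. Multiple scattering.}
For $\mu\in\bbR$ put
\[
\Phi(\mu)=[g_\mu,g_\mu]=\sum_j\Phi_j(\mu),\qquad\Phi_j(\mu)=e^{2i\mu y_j}\langle\cT_je_\mu,e_\mu\rangle,\qquad
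\mathsf q(\mu)=\sum_j\|\cT_je_\mu\|_{H^{-3/2}} .
\]
By \eqref{RT}, the symmetry of $K=K(\mu)$ and \eqref{high}, we have for large $\mu$
\begin{equation}\label{born}
2iN\mu\,R=\Phi-[Kg_\mu,g_\mu]+[(\Id+K)^{-1}Kg_\mu,Kg_\mu]=\Phi+O(\mathsf q^2).
\end{equation}
The symmetry of $\cT_j$, Fubini's theorem and \eqref{upper} give
\[
\int\|\cT_je_\mu\|^2_{H^{-3/2}}\frac{d\mu}{\langle\mu\rangle}=\int\|\cT_je_\xi\|^2_{H^{-1/2}}\frac{d\xi}{\langle\xi\rangle^3}
\le C\int\min\big(\sfs_j\langle\xi\rangle^2,\langle\xi\rangle\big)\frac{d\xi}{\langle\xi\rangle^3}\le C\sfs_j^{3/4}.
\]
By H\"older's inequality, $\sum\sfs_j^{3/8}\le(\sum\langle y_j\rangle^2\sfs_j)^{3/8}(\sum\langle y_j\rangle^{-6/5})^{5/8}<\infty$. Minkowski's inequality now shows that $\mathsf q^2/\langle\mu\rangle$ is integrable.

Assume that $R$ vanishes on a half-line. The function $\Phi$ is locally bounded and $\Phi(-\mu)=\overline{\Phi(\mu)}$. So \eqref{born} yields
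\begin{equation}\label{integrable}
\int_\bbR|\Phi(\mu)|\,\frac{d\mu}{\langle\mu\rangle}<\infty .
\end{equation}

\smallskip\noindent{\bf Step 3. An end point of a mouth.}
The function $\Phi_j$ is entire, and $|\Phi_j|\le C\sfs_j\langle\mu\rangle^2$ on $\bbR$. Recall that $\langle\cT_jf,f\rangle$ depends only on $f|_{\Xi_j}$. By the Paley--Wiener--Schwartz theorem, $\Phi_j(\mu)=\langle\mathfrak n_j,e_\mu\rangle$, where the distribution $\mathfrak n_j$ is supported in the closed convex hull of $2(y_j+\Xi_j)$. Moreover $\|\mathfrak n_j\|_{H^{-3}}\le C\sfs_j$.

We may assume $\varpi_0\ne\emptyset$. Let $y_*=\inf\Xi_0$, and let $J\subset\Xi_0$ be an interval with left end $y_*$. Choose a Schwartz function $\chi$ with $\chi(t)=e^{-t}$ for $t\ge-1$, and put $\chi_L(t)=\chi(L(t-2y_0-2y_*))$. Since $|\hat\chi_L(\mu)|\le C/(L+|\mu|)$, \eqref{integrable} and dominated convergence give
\[
\sum_j\langle\mathfrak n_j,\chi_L\rangle=\frac1{2\pi}\int\Phi\,\hat\chi_L\,d\mu\longrightarrow0\qquad\mbox{as }L\to\infty .
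\]
The sum over $j\ne0$ also tends to zero, because these $\mathfrak n_j$ are supported at distance at least $2(h-2\ell)$ from $2y_0+2y_*$. On the other hand,
\[
\langle\mathfrak n_0,\chi_L\rangle=e^{2L(y_0+y_*)}\Phi_0(iL)=\langle\cT_0f_L,f_L\rangle,\qquad f_L(y)=e^{-L(y-y_*)}.
\]
The double integral in \eqref{lower} is invariant under dilations, so for $f=f_L$ it is positive and increases with $L$. Hence $\langle\mathfrak n_0,\chi_L\rangle$ stays away from zero. This contradiction proves (ii) and completes the proof of Theorem \ref{thObs}.\qed

\section{Conclusion.}

Thin tunnels can cancel the reflection exactly along any admissible set of waves, and can at the same time remove the phase shift of finitely many of them. At a fixed transversal wave number, we have determined which bands and which concave decay exponents are possible. The obstructions use that the topography is obtained by digging separate cavities, and we make no claim about bottoms which rise above the level $z=-d$. Two questions remain open. We do not know whether the reflection can vanish on an open subset of $\mathcal P$, that is, for frequencies and angles varying independently. Also, the fixed point theorem used in Section \ref{secMain} gives existence only, whereas the contraction in \cite{CNT} yields a convergent algorithm for a single wave. It would be useful to have such an algorithm for a band.

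\begin{thebibliography}{99}

\bibitem{BBC} A.~Bera, A.-S. Bonnet-Ben Dhia, and L.~Chesnel. A continuation method for building invisible obstacles in waveguides. arXiv:2005.06939, 2020.

\bibitem{BCN} A.-S. Bonnet-Ben Dhia, L.~Chesnel, and S.A. Nazarov. Perfect transmission invisibility for waveguides with sound hard walls. {\em J. Math. Pures Appl.}, 111:79--105, 2018.

\bibitem{BN} A.-S. Bonnet-Ben Dhia and S.A. Nazarov. Obstacles in acoustic waveguides becoming ``invisible'' at given frequencies. {\em Acoust. Phys.}, 59(6):633--639, 2013.

\bibitem{BNT} A.-S. Bonnet-Ben Dhia, S.A. Nazarov, and J.~Taskinen. Underwater topography invisible for surface waves at given frequencies. {\em Wave Motion}, 57:129--142, 2015.

\bibitem{CCFF} A.~Campaniello, R.~Carminati, M.~Filoche, and E.~Fort. Experimentally controlling scattering of water waves in correlated disorder. arXiv:2602.07067, 2026.

\bibitem{Ch} L.~Chesnel. A few techniques to achieve invisibility in waveguides. Lecture notes, arXiv:2511.09172, 2025.

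\bibitem{CHN} L.~Chesnel, J.~Heleine, and S.A. Nazarov. Acoustic passive cloaking using thin outer resonators. arXiv:2105.00922, 2021.

\bibitem{CNT} L.~Chesnel, S.A. Nazarov, and J.~Taskinen. Surface waves in a channel with thin tunnels and wells at the bottom: non-reflecting underwater topography. {\em Asymptot. Anal.}, 118, 2020. arXiv:2004.08592.

\bibitem{Chu} S.~Churilov. Traveling surface wave propagation on shallow water with variable bathymetry and current. arXiv:2605.01751, 2026.

\bibitem{Dean} W.R. Dean. On the reflexion of surface waves by a submerged circular cylinder. {\em Proc. Cambridge Philos. Soc.}, 44:483--491, 1948.

\bibitem{DT} P.~Deift and E.~Trubowitz. Inverse scattering on the line. {\em Comm. Pure Appl. Math.}, 32:121--251, 1979.

\bibitem{Domar} Y.~Domar. Harmonic analysis based on certain commutative Banach algebras. {\em Acta Math.}, 96:1--66, 1956.

\bibitem{Fan} K.~Fan. Fixed-point and minimax theorems in locally convex topological linear spaces. {\em Proc. Nat. Acad. Sci. U.S.A.}, 38:121--126, 1952.

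\bibitem{Ikehata} M.~Ikehata. Enclosing a polygonal cavity in a two-dimensional bounded domain from Cauchy data. {\em Inverse Problems}, 15:1231--1241, 1999.

\bibitem{KM} I.~Kay and H.E. Moses. Reflectionless transmission through dielectrics and scattering potentials. {\em J. Appl. Phys.}, 27:1503--1508, 1956.

\bibitem{Koosis} P.~Koosis. {\em The logarithmic integral I}. Cambridge University Press, 1988.

\bibitem{LPC} O.~Leseur, R.~Pierrat, and R.~Carminati. High-density hyperuniform materials can be transparent. {\em Optica}, 3:763, 2016.

\bibitem{Martin} P.A. Martin. {\em Multiple scattering: interaction of time-harmonic waves with $N$ obstacles}. Cambridge University Press, 2006.

\bibitem{RG} V.~Romero-Garc\'ia et al. Stealth acoustic materials. arXiv:1904.11198, 2019.

\bibitem{Simon} B.~Simon. {\em Trace ideals and their applications}. Amer. Math. Soc., second edition, 2005.

\bibitem{Ursell} F.~Ursell. Surface waves on deep water in the presence of a submerged circular cylinder.~I. {\em Proc. Cambridge Philos. Soc.}, 46:141--152, 1950.

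\end{thebibliography}

\end{document}
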